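\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}

\begin{document}
\title{Linear-Size Adders with Almost-Optimal Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two $n$-bit numbers can be added by a circuit of binary gates of depth $\log n+\log\log n+O(1)$. For circuits with negations, the lower bound has stood at $\log n+\Omega(\log\log\log n)$ since 1980. The known upper bounds lose an additional $\log\log\log n$ if the circuit must have linear size, or if its inputs arrive at different times.

In this paper we determine the second-order term. Every adder, built from arbitrary binary gates, has depth at least $\log n+\log\log n-\log\log\log n-O(1)$, and depth $\log n+\log\log n+O(1)$ can be achieved with $O(n)$ gates. More generally, let position $i$ arrive at time $a_i$, let $W=\sum_i2^{a_i}$, and let $H$ be the entropy of the distribution $2^{a_i}/W$. We construct an adder with $O(n)$ gates and delay $\log W+\log(1+H)+O(1)$. For \emph{every} choice of arrival times, this is within an additive constant of the best monotone carry circuit of any size, and within $\log\log\log n+O(1)$ of the best unrestricted circuit.

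The construction is based on the pseudo-leaf technique that Golin, Iacono, Langerman, Munro and Nekrich developed for weighted search trees.
\end{abstract}

\section{Introduction}
Binary addition is among the oldest problems of circuit design. The input consists of two numbers $x_n\ldots x_1$ and $y_n\ldots y_1$, and the difficult part is to compute the carries
$$c_0=0,\qquad c_i=(x_i\wedge y_i)\vee\big((x_i\vee y_i)\wedge c_{i-1}\big).$$
Each bit of the sum is then obtained with a constant number of gates. We consider circuits in which every gate has two inputs, has any number of successors, and takes one time step. A gate may compute any Boolean function of its inputs. A circuit is \emph{monotone} if it uses only $\wedge$ and $\vee$.

An adder is usually part of a larger circuit, so its inputs need not be available at the same moment. Suppose that $x_i$ and $y_i$ arrive at an integer time $a_i\ge0$. The time of a gate is one more than the latest time of its inputs, and the \emph{delay} of a circuit is the latest time of an output. If all $a_i$ are $0$, the delay is the depth. Clearly the depth is at least $\log n$.\footnote{All logarithms are to base $2$.} Depth $(1+o(1))\log n$ has been known since the 1960s, so the question is how much must be added to $\log n$. We answer it up to a factor $1+o(1)$ for arbitrary circuits, and up to an additive constant for monotone circuits, for all arrival times and with linear size.

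\paragraph*{Previous and Related Work.}
Parallel prefix adders \cite{LF,BK} have linear size and depth $O(\log n)$. Khrapchenko \cite{Kh67} obtained linear size and depth $\log n+O(\sqrt{\log n})$; see also Brent \cite{Brent}. Grinchuk \cite{Gr} reduced the depth to $\log n+\log\log n+O(1)$, with superlinear size for the whole adder. The best linear-size adders known to us are those of Brenner and Silvanus \cite{BS}, of depth $\log n+\log\log n+\log\log\log n+O(1)$.

Commentz-Walter \cite{CW} proved a size--depth tradeoff which implies that monotone carry circuits have depth at least $\log n+\log\log n-O(1)$. For the basis $\{\wedge,\vee,\neg\}$, Commentz-Walter and Sattler \cite{CWS} proved a much weaker tradeoff. It gives a depth bound whose second-order term has order $\log\log\log n$, and Khrapchenko \cite{Kh07} later made this bound explicit. We know of no later improvement, and of no comparable bound when exclusive-or gates are allowed. Thus it was open whether non-monotone gates can reduce the second-order term to $o(\log\log n)$.

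Arrival times were studied by Rautenbach, Szegedy and Werber \cite{RSW} and by Held and Spirkl \cite{HS}, among others. With $W=\sum_i2^{a_i}$, the delay is at least $\log W$. The best upper bound known to us, for a single carry, is $\log W+\log\log n+\log\log\log n+O(1)$, by Brenner and Hermann \cite{BH}.

Our starting point is a result on a different subject. Golin et al.~\cite{GILMN} maintain a weighted search tree in which every depth is within an additive constant of its ideal value. They round the weights so that they sum to $O(n)$, replace each element by a run of \emph{pseudo-leaves} of an unweighted balanced tree, and store the element at a node inside its run. The rounding loss is then paid once per element and not once per level. They reduce the remaining costs by dividing the tree into a macro-tree and mini-trees. The static part of this method is related to the code of Gilbert and Moore \cite{GM}.

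\paragraph*{Notation.}
A signal is \emph{ready by} $t$ if its time is at most the real number $t$. The \emph{weight} of position $i$ is $w_i=2^{a_i}$. For a set $S$ of positions let
$$w(S)=\sum_{i\in S}w_i,\qquad \Phi(S)=\sum_{i\in S}w_i\log\frac{2w(S)}{w_i}.$$
Both quantities increase with $S$. We write $W=w([1,n])$, $\Phi_i=\Phi([1,i])$ and $\Phi=\Phi_n$. If $H=\sum_i(w_i/W)\log(W/w_i)$, then
$$W\le\Phi=W(1+H)\le W(1+\log n).$$
For simultaneous arrivals $\Phi=n(1+\log n)$. All hidden constants are absolute.

\paragraph*{Relation Between Delay and Entropy.}
By duplicating gates, any circuit for $c_n$ can be unfolded into a formula, that is, a binary tree, with the same delay. A \emph{leaf of position $i$} is a leaf labelled $x_i$ or $y_i$.

\begin{lemma}\label{lem:kraft}
Suppose that a formula computes $c_n$ with delay $T$ and has $s_i$ leaves of position $i$. Then these leaves have depth at most $T-a_i$, every $s_i$ is positive, and $W\le\sum_is_iw_i\le2^T$.
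\end{lemma}
The short proof is given in the Appendix.

A good weighted search tree keeps position $i$ at depth about $\log(W/w_i)$. A carry formula that follows such a tree reads position $i$ about once for each of its ancestors. Hence $\sum_is_iw_i$ is about $\Phi$, which suggests that the right delay is $\log\Phi$. For the upper bound we must pack these leaves into a tree without losing a constant factor on every level. For the lower bounds we must show that the repeated reads are necessary.

\paragraph*{Our Results.}
For all arrival times we construct a monotone circuit with $O(n)$ gates in which every carry $c_i$ is ready by $\log\Phi_i+O(1)$ (Theorem~\ref{thm:upper}). In particular, the delay is at most $\log W+\log\log n+O(1)$. This removes the $\log\log\log n$ terms of both \cite{BS} and \cite{BH}.

We use all three ingredients of \cite{GILMN}: approximate weights (Section~\ref{sec:approx}), pseudo-leaves (Sections~\ref{sec:warm} and~\ref{sec:main}) and mini-trees (Section~\ref{sec:linear}). The alternation between two dual forms of the carry is due to Grinchuk \cite{Gr}. What is new is that the auxiliary signals are also placed on the pseudo-leaves, and that each group of positions is given two separate deadlines, so that groups can be combined at constant cost.

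Our second result, in Section~\ref{sec:lower}, is that every circuit for $c_n$ has delay at least $\log\Phi-\log\log\log n-O(1)$ (Theorem~\ref{thm:general}). Its proof is a separate counting argument. Together the two results show that, over any complete basis containing $\wedge$, $\vee$ and only gates with at most two inputs, the depth of addition is
$$\log n+(1+o(1))\log\log n .$$
For monotone circuits the lower bound improves to $\log\Phi-3$ (Theorem~\ref{thm:monotone}). Therefore our single circuit delivers each carry within $O(1)$ steps of the best monotone circuit designed for that carry alone. For arbitrary gates an additive gap of $\log\log\log n$ remains, and we do not close it.

\section{Preliminaries}
Position $i$ \emph{generates} if $x_i=y_i=1$, \emph{kills} if $x_i=y_i=0$, and \emph{propagates} otherwise. For an interval $I$ of positions let $F_I(c)$ be the carry that leaves $I$ when the carry $c$ enters it. The \emph{masks} of $I$ are
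$$P_I=\bigwedge_{i\in I}(x_i\vee y_i),\qquad O_I=\bigvee_{i\in I}(x_i\wedge y_i).$$
Thus $c_i=F_{[1,i]}(0)$. For a single position, $F_I(0)=O_I$ and $F_I(1)=P_I$.

\begin{fact}\label{fact:split}
Let $I$ be divided into a more significant interval $U$ and a less significant interval $L$. Then
$$F_I(c)=F_U(0)\vee\big(P_U\wedge F_L(c)\big)=F_U(1)\wedge\big(O_U\vee F_L(c)\big).$$
\end{fact}
\begin{proof}
If all positions of $U$ propagate, all three expressions equal $F_L(c)$. Otherwise consider the highest position of $U$ that does not propagate. If it generates, then $F_U(0)=F_U(1)=O_U=1$ and all three expressions are $1$. If it kills, then $F_U(0)=F_U(1)=P_U=0$ and all three are $0$.
\end{proof}
In particular, $F_I(0)$ and $P_I$ are obtained from the corresponding signals of $U$ and $L$ with three gates in two steps. We call this a \emph{join}.

\begin{fact}[\cite{Gol}]\label{fact:and}
If $k$ signals are ready by $\log u_1+\kappa,\ldots,\log u_k+\kappa$, then their conjunction, or their disjunction, can be made ready by $\log(\sum_ju_j)+\kappa+1$ with $k-1$ gates.
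\end{fact}
Indeed, if $t_j$ are the actual times and $t=\lceil\log\sum_j2^{t_j}\rceil$, Kraft's inequality gives a binary tree whose $j$-th leaf has depth at most $t-t_j$.

\begin{fact}[\cite{BK}]\label{fact:bk}
For an interval of $k$ positions, the signals $F_J(0)$ and $P_J$ of all its initial segments $J$ can be computed by a monotone circuit with $O(k)$ gates and depth at most $4\lceil\log k\rceil+1$.
\end{fact}

Finally, we use a form of Gibbs' inequality.
\begin{fact}\label{fact:gibbs}
If $S$ is a set of positions and $q_i>0$ satisfy $\sum_{i\in S}q_i\le1$, then
$$\sum_{i\in S}w_i\log(W/w_i)\le W+\sum_{i\in S}w_i\log(1/q_i).$$
\end{fact}
This follows by summing $w_i\log(Wq_i/w_i)\le Wq_i$, which holds because $\log y\le y$.

\section{Approximate Weights}\label{sec:approx}
Define the \emph{budget} of position $i$ as $b_i=w_i\log(2\Phi/w_i)$, and let $b(S)=\sum_{i\in S}b_i$.

\begin{lemma}\label{lem:budget}
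We have $b([1,n])\le2\Phi$. For nonempty intervals $J\subseteq I$ we have $w(J)\le b(J)$ and $w(J)\log(b(I)/b(J))\le b(J)$.
\end{lemma}
\begin{proof}
First, $b([1,n])=\Phi+W\log(\Phi/W)\le2\Phi$. Next, $w_i\le\Phi$ gives $w_i\le b_i$. Finally,
$$w(J)\log\frac{b(I)}{b(J)}\le w(J)\log\frac{2\Phi}{w(J)}\le\sum_{i\in J}w_i\log\frac{2\Phi}{w_i}=b(J).$$
\end{proof}

An interval $I$ is \emph{prepared with lag $\kappa$} if the circuit contains
\begin{itemize}
\item the masks $P_I$ and $O_I$, ready by $\log w(I)+\kappa$, and
\item the values $F_I(0)$ and $F_I(1)$, ready by $\log b(I)+\kappa$.
\end{itemize}
A single position is prepared with lag $1$ by two gates. The two deadlines differ because a mask will be read many times, whereas a value will be read only once in each formula.

Suppose that $I$ is divided into intervals $I_1,\ldots,I_m$, called \emph{items}. Let $\tau=b(I)/m$ and $\omega_k=w(I_k)/\tau$. The \emph{approximate weight} $e_k$ of item $k$ is the least number among $1,2,4,\ldots$ that is at least $2b(I_k)/\tau$. Then $e_k\le1+4b(I_k)/\tau$. Together with Lemma~\ref{lem:budget} this gives
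\begin{equation}\label{eq:approx}
2m\le\sum_ke_k\le5m,\qquad \omega_k\le\frac{e_k}2,\qquad \sum_k\omega_k\le m,\qquad \sum_k\omega_k\log\frac{b(I)}{b(I_k)}\le m .
\end{equation}

We place items in a perfectly balanced binary tree whose leaves, the \emph{pseudo-leaves}, are numbered $0,1,2,\ldots$ from left to right. A node of height $h$ is identified with its set of pseudo-leaves, which is an interval of length $2^h$ starting at a multiple of $2^h$. Any two nodes are disjoint or nested. More significant positions are always placed further to the left.

\section{Warm-Up: Short Intervals}\label{sec:warm}
We begin with a case in which the static tree of \cite{GILMN} can be used unchanged. Call position $i$ \emph{early} if $w_i\le W/\sqrt n$, and \emph{late} otherwise. Let $J$ be an interval of $r\le1+\log n$ early positions.

Give position $i\in J$ a run of $2w'_i$ pseudo-leaves, where $w'_i=\lceil rw_i/w(J)\rceil$. There are at most $4r$ pseudo-leaves, so the balanced tree on them has height less than $\log r+3$. The run of $i$ contains a node of height $\lfloor\log w'_i\rfloor$. Make this node the leaf of $i$, discard everything that is not an ancestor of such a leaf, and contract the nodes with one child. The depth of $i$ is now
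$$d_i\le\log r+4-\log w'_i\le\min\big(\log r,\ \log(w(J)/w_i)\big)+4 .$$

Compute the two masks and the two values at every node of this tree. A mask takes one step per level, and a value takes at most two by Fact~\ref{fact:split}. Hence the masks of $J$ are ready by $\max_i(a_i+1+d_i)\le\log w(J)+5$. The values are ready by
$$\max_i(a_i+1+2d_i)\le\log w(J)+\log r+9,$$
where we have used each of the two bounds on $d_i$ once. An early position has $b_i\ge w_i(1+\frac12\log n)$, and so $r\,w(J)\le2b(J)$. We have proved the following.

\begin{lemma}\label{lem:mini}
An interval of $r\le1+\log n$ early positions can be prepared with lag $10$ using $O(r)$ monotone gates.
\end{lemma}

\section{Almost-Optimal Carry Circuits}\label{sec:main}
On a long interval we cannot afford two steps per level. We will instead spend one gate per level, and make room for the masks among the pseudo-leaves. Let $I$ be divided into items $I_1,\ldots,I_m$, numbered from the most significant one, and suppose that each is prepared with lag $\kappa$. We use the notation of Section~\ref{sec:approx}.

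\paragraph*{Placing the items.}
We proceed from left to right. Item $k$ receives a node $E_k$ of length $e_k$, and $t_k$ denotes the first pseudo-leaf after $E_k$. For a node $X$, let $\omega(X)$ be the sum of $\omega_j$ over the items with $E_j\subseteq X$.

Let $E_1=[0,e_1)$. For $k>1$, let $\mu_k$ be the least multiple of $2e_k$ with $\mu_k\ge t_{k-1}$. Let $A_k$ and $B_k$ be the two sibling nodes that meet at $\mu_k$. That is, $A_k=[\mu_k-2^\nu,\mu_k)$ and $B_k=[\mu_k,\mu_k+2^\nu)$, where $2^\nu\ge2e_k$ is the largest power of two that divides $\mu_k$. Let $z_k$ be the least power of two that is at least $\max(e_k,\omega(A_k))$. We set
$$R_k=[\mu_k,\ \mu_k+z_k),\qquad E_k=[\mu_k+z_k,\ \mu_k+z_k+e_k).$$
The interval $R_k$ is \emph{reserved} for a mask. Later items lie to the right of $\mu_k$, so $\omega(A_k)$ never changes again.

By (\ref{eq:approx}) we have $\omega(A_k)\le|A_k|/2$, and hence $e_k\le z_k\le|B_k|/2$. Thus $R_k$ and $E_k$ are nodes, and both lie in $B_k$. The last pseudo-leaf of $E_{k-1}$ lies in $[\mu_k-2e_k,\mu_k)\subseteq A_k$, and $E_{k-1}$ does not contain $\mu_k$. Hence $E_{k-1}\subseteq A_k$. It follows that
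\begin{equation}\label{eq:lca}
\text{$A_k$ and $B_k$ are the children of the lowest common ancestor of $E_{k-1}$ and $E_k$.}
\end{equation}
In particular, the nodes $A_2,\ldots,A_m$ are distinct.

Let $N=t_m$ be the number of pseudo-leaves used. By (\ref{eq:approx}), $N\ge2m$. Since $z_k\le e_k+2\omega(A_k)$, we have $t_k-t_{k-1}\le4e_k+2\omega(A_k)$. Every $A_k$ has length at most $N$. So the number of these nodes that contain a given $E_j$ is at most
$$1+\log\frac N{e_j}\le\log\frac Nm+\log\frac{b(I)}{b(I_j)} .$$
Summing over the items and applying (\ref{eq:approx}), we get
$$N\le4\sum_ke_k+2\sum_j\omega_j\Big(\log\frac Nm+\log\frac{b(I)}{b(I_j)}\Big)\le22m+2m\log\frac Nm .$$
The inequality $y\le22+2\log y$ fails for all $y>32$. Therefore $N\le32m$, and all items lie below a root of height $D\le\log m+6$.

\paragraph*{Placing the gates.}
Let $\theta=\log\tau+\kappa+1$. The values of item $k$ are ready by $\theta+\log e_k$. For a node $X$ that contains at least one $E_j$, let $I(X)$ be the union of the items that it contains. By Fact~\ref{fact:and}, the masks of $I(A_k)$ can be made ready by $\theta+\log\omega(A_k)\le\theta+\log z_k$.

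Let $X$ be a node of height $h$ that contains an item, let $j$ be its first item, and let $c\in\{0,1\}$. We show the following by induction on $h$.
\begin{enumerate}
\item[(i)] $F_{I(X)}(c)$ can be made ready by $\theta+h$.
\item[(ii)] If $j>1$, $R_j\subseteq X$, and a signal $M$ is ready by $\theta+\log z_j$, then each of $M\vee F_{I(X)}(c)$ and $M\wedge F_{I(X)}(c)$ can be made ready by $\theta+h$.
\end{enumerate}
If $X=E_j$, then (i) holds and (ii) is vacuous. Otherwise every item of $X$ lies in one of its children, and there are three cases.

Suppose that only the left child contains items. If $R_j\subseteq X$, then $R_j$ lies in the left child, because it precedes $E_j$. Both claims follow by induction, with no new gate.

Suppose that only the right child contains items. Then (i) follows by induction. In (ii), $R_j$ is a node properly inside $X$, so $M$ is ready by $\theta+h-1$. One gate combines it with the result of (i) for the right child.

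Finally, suppose that both children contain items, and let $k$ be the first item of the right child. By (\ref{eq:lca}) the children are $A_k$ and $B_k$. Put $U=I(A_k)$ and $L=I(B_k)$. Fact~\ref{fact:split} gives
\begin{align*}
M\vee F_{I(X)}(c)&=\big[M\vee F_U(0)\big]\vee\big[P_U\wedge F_L(c)\big],\\
M\wedge F_{I(X)}(c)&=\big[M\wedge F_U(1)\big]\wedge\big[O_U\vee F_L(c)\big].
\end{align*}
In each line the first bracket is an instance of (ii) for $A_k$, which contains $R_j$. The second bracket is an instance of (ii) for $B_k$, which contains $R_k$, with a mask of $U$ in the role of $M$. Both brackets are ready by $\theta+h-1$, which proves (ii). For (i), use the first line without $M$, and apply (i) to $A_k$. This completes the induction.

At the root, each of $F_I(0)$ and $F_I(1)$ is ready by $\theta+D\le\log b(I)+\kappa+7$. The recursion for one value visits every node at most once. It uses one gate for each of the $m-1$ nodes in the third case, and at most one more for each mask. Forming the masks takes $O(mD)$ gates, because an item lies in at most $D$ of the nodes $A_k$. The masks of $I$ itself are given by Fact~\ref{fact:and}.

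\begin{lemma}\label{lem:main}
If an interval is divided into $m$ items, each prepared with lag $\kappa$, then it can be prepared with lag $\kappa+7$ using $O(m\log 2m)$ additional monotone gates.
\end{lemma}

\section{Linear Size}\label{sec:linear}
Lemma~\ref{lem:main} prepares only one interval, and its size is not linear. We remove both defects by grouping positions.

Let every late position form a \emph{block} of its own. There are fewer than $\sqrt n$ of them. Cut each remaining stretch into blocks of $\lfloor n^{1/8}\rfloor$ positions, with possibly one shorter block. The number of blocks is $m=O(n^{7/8})$.

First we prepare the blocks. Cut a block of $k$ early positions into at most $k/r+1$ \emph{mini-blocks} of at most $r=1+\lfloor\log n\rfloor$ positions. Prepare the mini-blocks by Lemma~\ref{lem:mini}, and then the block by Lemma~\ref{lem:main}. The lag is $17$, and the cost is $O(k+r)$ gates. Over all blocks this is $O(n+mr)=O(n)$.

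Next we treat the prefixes that end at a block boundary, by a standard radix decomposition. Number the blocks from the least significant one, and let $\rho=\lfloor m^{1/8}\rfloor+1$, so that $m<\rho^8$. Call a union of blocks \emph{canonical} if it consists of the blocks
$$q\rho^{f+1}+1,\ \ldots,\ q\rho^{f+1}+\delta\rho^f$$
for some integers $q\ge0$, $0\le f\le7$ and $1\le\delta<\rho$. Every block lies in fewer than $8\rho$ canonical intervals. Hence Lemma~\ref{lem:main}, with blocks as items, prepares all canonical intervals with lag $24$ using
$$O(\rho m\log2m)=O(n^{63/64}\log2n)=O(n)$$
gates. By Lemma~\ref{lem:budget}, all their signals are ready by $\log\Phi+25$. Writing $j$ in base $\rho$ divides the first $j$ blocks into at most eight canonical intervals, which we combine by at most seven joins.

It remains to treat the prefixes that end inside a block of early positions. The inputs of such a block arrive by $\log W-\frac12\log n$. The circuit of Fact~\ref{fact:bk} for the block has depth at most $\frac12\log n+5$, so its outputs are ready by $\log W+5$. These circuits have $O(n)$ gates in total. One further join per position attaches the preceding blocks.

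\begin{lemma}\label{lem:prefix}
There is a constant $C$ such that, for all $n$ and all arrival times, a monotone circuit with $O(n)$ gates makes $F_{[1,i]}(0)$ and $P_{[1,i]}$ ready by $\log\Phi+C$ for every $i$.
\end{lemma}

We can also give each carry its own deadline. For $t\ge1$ let $G_t=\{i:4^{t-1}\le\Phi_i<4^t\}$. The nonempty sets $G_t$ are consecutive intervals, and $\Phi(G_t)<4^t$. Apply Lemma~\ref{lem:prefix} to each of them as a separate instance. For every initial segment $J$ of $G_t$, the signals $F_J(0)$ and $P_J$ are then ready by $2t+C$.

If $J$ ends at $i$ and $c$ is the carry entering $G_t$, we compute $c_i=F_J(0)\vee(P_J\wedge c)$. By induction on $t$, the carries of $G_t$ are ready by $2t+C+2$: the carry $c$ is either $0$ or comes from an earlier group, and so it is ready by $2t+C$. Since $2t\le\log\Phi_i+2$ for $i\in G_t$, we obtain our upper bound.

\begin{theorem}\label{thm:upper}
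For all arrival times there is a monotone circuit with $O(n)$ gates in which every carry $c_i$ is ready by $\log\Phi_i+O(1)$. In particular, there are adders with $O(n)$ gates and delay $\log W+\log(1+H)+O(1)$. For simultaneous arrivals their depth is $\log n+\log\log n+O(1)$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}
Fix a formula that computes $c_n$ with delay $T$ and has $s_i$ leaves of position $i$. Constant leaves are allowed. In both arguments below we assign distinct descriptions to the positions, so that a position with few leaves has a short description. We then apply Fact~\ref{fact:gibbs}.

\subsection{Arbitrary Gates}
We show that a shallow formula with few leaves must treat some two positions symmetrically. This is in the spirit of the restriction arguments of Hodes and Specker \cite{HoSp} and Pudl\'ak \cite{Pud}. In place of a Ramsey-type argument we use the depth bound and the pigeonhole principle.

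In the \emph{base input} every position has $(x_i,y_i)=(1,0)$, and so propagates. We will change one or two positions to the \emph{states} ``generate'' and ``kill''. The \emph{deviation} of a node of the formula is $0$ if the node has the same value as on the base input, and $1$ otherwise. The deviation of a gate is a function $g$ of the deviations of its children, and $g(0,0)=0$.

The \emph{trace} $\mathcal T_u$ of position $u$ is the tree formed by the leaves of position $u$ and all their ancestors. A node of $\mathcal T_u$ is a \emph{fork} if both of its children are in $\mathcal T_u$. Label each node $X$ of $\mathcal T_u$ by the function
$$f^u_X:\{\text{generate},\text{kill}\}\to\{0,1\}$$
that gives the deviation of $X$ when only position $u$ is changed. Two positions have the same \emph{type} if there is an isomorphism of their traces, as rooted trees, that preserves the labels and the left-to-right order of the children of every fork. At a node that is not a fork, the type does not record on which side the child lies.

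\begin{lemma}\label{lem:count}
There are at most $Q^s$ types of traces with $s$ leaves and depth at most $d$, where $Q=64(d+1)^4$.
\end{lemma}
\begin{proof}
Divide the trace into $2s-1$ paths. Each starts at a leaf or a fork and goes up, ending just below the next fork or at the root. The paths are arranged as an ordered full binary tree with $s$ leaves, and there are at most $4^s$ such trees.

Consider a step upwards within a path. The other child of the upper node has deviation $0$, so the deviation is transformed by a map $\{0,1\}\to\{0,1\}$ that fixes $0$. This map is the identity or is constantly $0$. Hence along a path the first label is repeated some number of times, and all later labels are the zero function. A path is therefore described by its length, its first label, and the number of nodes that carry that label. This gives at most $4(d+1)^2$ possibilities, and $4^s(4(d+1)^2)^{2s-1}\le Q^s$.
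\end{proof}

\begin{lemma}\label{lem:distinct}
Different positions have different types.
\end{lemma}
\begin{proof}
Suppose that $u\ne v$ have the same type, with isomorphism $\pi:\mathcal T_u\to\mathcal T_v$.

We first show, from the root downwards, that $\pi$ fixes every node of $\mathcal T_u\cap\mathcal T_v$. It fixes the root. Let $X$ be another common node. Its parent is a common node, so it is fixed, and hence it is a fork in both traces or in neither. In the first case $\pi(X)=X$ because $\pi$ preserves the order of the children. In the second case $X$ is the only child in both traces, and again $\pi(X)=X$.

Now compare two inputs that agree with the base input outside $\{u,v\}$. In the first, $u$ generates and $v$ kills. In the second, $u$ kills and $v$ generates. We show, from the bottom up, that every common node $X$ has the same deviation on both inputs. Such a node is not a leaf, since a leaf belongs to only one position. There are three cases.
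\begin{itemize}
\item $X$ is a fork in both traces. Then both of its children are common nodes, and the claim follows by induction.
\item $X$ is not a fork, and it has the same child in both traces. That child is a common node, and the other child has deviation $0$ on both inputs. The claim again follows by induction.
\item $X$ is not a fork, and its child $Y$ in $\mathcal T_u$ differs from its child $Y'=\pi(Y)$ in $\mathcal T_v$. Then $Y$ does not depend on $v$, $Y'$ does not depend on $u$, and $f^u_Y=f^v_{Y'}$. Call this function $f$. If $u$ and $v$ are in states $\sigma$ and $\sigma'$, the deviation of $X$ is $g(f(\sigma),f(\sigma'))$, where the first argument of $g$ belongs to $Y$. If $f$ is constant, there is nothing to prove. Otherwise the two deviations to be compared are $g(1,0)$ and $g(0,1)$. Choose $\sigma$ with $f(\sigma)=1$. Since $\pi$ fixes $X$ and preserves labels,
$$g(1,0)=f^u_X(\sigma)=f^v_X(\sigma)=g(0,1).$$
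\end{itemize}
The root is a common node, so the formula has the same value on both inputs. But on these inputs $c_n=1$ exactly when the more significant of $u$ and $v$ generates. This is a contradiction.
\end{proof}

Let $S$ be any set of positions whose leaves all have depth at most $d$. By the two lemmas, $\sum_{i\in S}(2Q)^{-s_i}\le\sum_{s\ge1}2^{-s}=1$. Fact~\ref{fact:gibbs} now gives
\begin{equation}\label{eq:trade}
\sum_{i\in S}w_i\log\frac W{w_i}\le W+\big(7+4\log(d+1)\big)\sum_{i\in S}s_iw_i .
\end{equation}

\begin{theorem}\label{thm:general}
Let $n\ge16$. For all arrival times, every circuit of arbitrary binary gates that computes $c_n$ has delay at least $\log\Phi-\log\log\log n-O(1)$. In particular, every $n$-bit adder has depth at least
$$\log n+\log\log n-\log\log\log n-O(1).$$
\end{theorem}
\begin{proof}
Unfold the circuit into a formula. If $T>\log W+\log n$, then $2^T>Wn\ge\Phi$ and we are done. Otherwise let $S=\{i:w_i\ge W/n^2\}$. By Lemma~\ref{lem:kraft}, the leaves of these positions have depth at most $d=\lfloor3\log n\rfloor$.

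The function $w\log(W/w)$ increases for $0<w\le W/n^2$. So the positions outside $S$ contribute at most $n\cdot(W/n^2)\cdot2\log n\le W$ to $\sum_iw_i\log(W/w_i)$. By (\ref{eq:trade}) and Lemma~\ref{lem:kraft},
$$\Phi\le3W+\big(7+4\log(d+1)\big)2^T\le\big(10+4\log(d+1)\big)2^T .$$
Taking logarithms gives the first claim. The second follows because $c_n$ is the leading bit of the sum and $\Phi=n(1+\log n)$ for simultaneous arrivals.
\end{proof}

We remark that, with unit weights, (\ref{eq:trade}) says that every formula of depth $d$ for $c_n$ has $\Omega(n\log n/\log d)$ leaves. This strengthens the tradeoff of \cite{CWS} and extends it to all binary gates.

\subsection{Monotone Gates}
For monotone formulas a position can be described by a single path, and the loss of $\log\log\log n$ disappears. The argument is a weighted version of Commentz-Walter's bound \cite{CW}, expressed through the game of Karchmer and Wigderson \cite{KW}.

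Let $\alpha_i$ be the input in which position $i$ generates and all lower positions kill. Let $\beta_i$ be the input in which position $i$ kills and all lower positions generate. In both, all higher positions are $(1,0)$. Thus $c_n=1$ on $\alpha_i$ and $c_n=0$ on $\beta_i$.

The \emph{walk} $(i,j)$ starts at the root. At an $\vee$-gate it moves to the first child that is $1$ on $\alpha_i$. At an $\wedge$-gate it moves to the first child that is $0$ on $\beta_j$. Every node on the walk is $1$ on $\alpha_i$ and $0$ on $\beta_j$. Above position $\max(i,j)$ the two inputs agree. Below it, either $\alpha_i$ is all zeros or $\beta_j$ is all ones. Hence the walk ends at a leaf of position $\max(i,j)$.

Let $\gamma_j$ be the walk $(j,j)$. For every gate visited by one of these walks, let $i$ be the least index such that $\gamma_i$ visits it. Call the edge by which $\gamma_i$ leaves the gate \emph{heavy}, and call the edge to the other child \emph{light}.

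Suppose that $\gamma_j$ leaves a gate $X$ by its light edge, and let $i<j$ be the least index at $X$. If $X$ is an $\vee$-gate, consider the walk $(i,j)$. Its moves at $\vee$-gates are those of $\gamma_i$, and its moves at $\wedge$-gates are those of $\gamma_j$. So it reaches $X$, takes the heavy edge, and ends at a leaf of position $j$. If $X$ is an $\wedge$-gate, the same holds for the walk $(j,i)$. Thus, for each light edge of $\gamma_j$, the subtree below the corresponding heavy edge contains a leaf of position $j$. These subtrees are disjoint, so $\gamma_j$ has at most $s_j$ light edges.

Descend from the root at random, taking a heavy edge with probability $3/4$ and a light edge with probability $1/4$. Let $q_j$ be the probability of following $\gamma_j$. The walks $\gamma_j$ end at different leaves, so $\sum_jq_j\le1$. Since $\log(4/3)<1/2$ and $\gamma_j$ has at most $T-a_j$ edges,
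$$\log\frac1{q_j}\le2s_j+\frac12\Big(\log\frac{2^T}W+\log\frac W{w_j}\Big).$$
Fact~\ref{fact:gibbs}, Lemma~\ref{lem:kraft} and the inequality $W\log(2^T/W)\le2^T$ now give
$$WH\le W+2\cdot2^T+\tfrac12\cdot2^T+\tfrac12WH .$$
Hence $WH\le7\cdot2^T$ and $\Phi\le8\cdot2^T$. A circuit for $c_i$ remains correct when the positions above $i$ are fixed to constants, so the same argument applies to every carry.

\begin{theorem}\label{thm:monotone}
For all arrival times and every $i$, a monotone circuit that computes $c_i$ has delay at least $\log\Phi_i-3$. Thus the circuit of Theorem~\ref{thm:upper} is optimal among monotone circuits, up to an additive constant, for all carries simultaneously.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BH} U. Brenner and A. Hermann. Faster carry bit computation for adder circuits with prescribed arrival times. \emph{ACM Transactions on Algorithms} 15, 2019.
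\bibitem{BS} U. Brenner and A. Silvanus. Faster linear-size And-Or path and adder circuits. arXiv preprint, 2024.
\bibitem{Brent} R. P. Brent. On the addition of binary numbers. \emph{IEEE Transactions on Computers} C-19, 1970.
\bibitem{BK} R. P. Brent and H. T. Kung. A regular layout for parallel adders. \emph{IEEE Transactions on Computers} C-31, 1982.
\bibitem{CW} B. Commentz-Walter. Size-depth tradeoff in monotone Boolean formulae. \emph{Acta Informatica} 12, 1979.
\bibitem{CWS} B. Commentz-Walter and J. Sattler. Size-depth tradeoff in non-monotone Boolean formulae. \emph{Acta Informatica} 14, 1980.
\bibitem{GM} E. N. Gilbert and E. F. Moore. Variable-length binary encodings. \emph{Bell System Technical Journal} 38, 1959.
\bibitem{GILMN} M. Golin, J. Iacono, S. Langerman, J. I. Munro and Y. Nekrich. Dynamic trees with almost-optimal access cost. arXiv:1806.10498, 2018.
\bibitem{Gol} M. C. Golumbic. Combinatorial merging. \emph{IEEE Transactions on Computers} C-25, 1976.
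\bibitem{Gr} M. I. Grinchuk. Sharpening an upper bound on the adder and comparator depths. \emph{Journal of Applied and Industrial Mathematics} 3, 2009.
\bibitem{HS} S. Held and S. Spirkl. Fast prefix adders for non-uniform input arrival times. \emph{Algorithmica} 77, 2017.
\bibitem{HoSp} L. Hodes and E. Specker. Lengths of formulas and elimination of quantifiers I. In \emph{Contributions to Mathematical Logic}, North-Holland, 1968.
\bibitem{KW} M. Karchmer and A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM Journal on Discrete Mathematics} 3, 1990.
\bibitem{Kh67} V. M. Khrapchenko. Asymptotic estimation of addition time of a parallel adder. \emph{Problemy Kibernetiki} 19, 1967.
\bibitem{Kh07} V. M. Khrapchenko. On possibility of refining bounds for the delay of a parallel adder. \emph{Journal of Applied and Industrial Mathematics} 2, 2008.
\bibitem{LF} R. E. Ladner and M. J. Fischer. Parallel prefix computation. \emph{Journal of the ACM} 27, 1980.
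\bibitem{Pud} P. Pudl\'ak. Bounds for Hodes--Specker theorem. In \emph{Logic and Machines: Decision Problems and Complexity}, LNCS 171, 1984.
\bibitem{RSW} D. Rautenbach, C. Szegedy and J. Werber. Delay optimization of linear depth Boolean circuits with prescribed input arrival times. \emph{Journal of Discrete Algorithms} 4, 2006.
\end{thebibliography}

\section{Appendix}
\subsection{And-Or Paths}
The bound of \cite{BH} is stated for \emph{And-Or paths}, in which every variable has its own arrival time. Theorem~\ref{thm:upper} covers this case. Consider
$$t_n\circ_n\big(t_{n-1}\circ_{n-1}(\cdots(t_2\circ_2t_1)\cdots)\big),\qquad \circ_i\in\{\wedge,\vee\},$$
where $t_i$ arrives at time $a_i$. Let $(x_1,y_1)=(t_1,t_1)$. For $i>1$ let $(x_i,y_i)=(t_i,1)$ if $\circ_i=\vee$, and $(x_i,y_i)=(t_i,0)$ if $\circ_i=\wedge$. Then $c_1=t_1$ and $c_i=t_i\circ_ic_{i-1}$. Eliminating the constants increases neither size nor delay. Hence every And-Or path on $n\ge2$ variables has a monotone circuit with $O(n)$ gates and delay at most $\log W+\log\log n+O(1)$.

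\subsection{Proof of Lemma~\ref{lem:kraft}}
\begin{proof}
A leaf of position $i$ at depth $d$ forces the output time to be at least $a_i+d$. Hence $d\le T-a_i$ and $2^{-d}\ge w_i/2^T$. In a binary tree the numbers $2^{-d}$, taken over all leaves, sum to at most $1$. This gives $\sum_is_iw_i\le2^T$.

If all positions other than $i$ propagate, then $c_n=1$ when $i$ generates and $c_n=0$ when $i$ kills. So the formula has a leaf of position $i$. Thus $s_i\ge1$ and $W\le\sum_is_iw_i$.
\end{proof}

\end{document}
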